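\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}

\evensidemargin \oddsidemargin
\parskip=\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of Thompson's bound]{A short proof of Thompson's bound for the $p$-practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Fix a prime $p$. Under the Generalized Riemann Hypothesis, Thompson proved that only $O(X\sqrt{\log\log X/\log X})$ integers $n\le X$ are such that $x^n-1$ has divisors in $\F_p[x]$ of all degrees up to $n$. We give a short proof based on a first moment identity. It needs no estimates for integers with dense divisors, for Carmichael's function, or for orders to composite moduli. One further step gives the sharp bound $O(X/\log X)$ under the same hypothesis.
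\end{abstract}

\maketitle

\section{Introduction and statement of results}

For how many $n$ do the divisors of $x^n-1$ realize all of the degrees $1,2,\dots,n$? Such an $n$ is called \textit{$\varphi$-practical} when the divisors are taken in $\Z[x]$, and \textit{$p$-practical} when they are taken in $\F_p[x]$. Thompson \cite{T1} showed that the number of $\varphi$-practical $n\le X$ has order $X/\log X$. An asymptotic formula was later found by Pomerance, Thompson and Weingartner \cite{PTW}.

Less is known in characteristic $p$. Write $F_p(X)$ for the number of $p$-practical $n\le X$. Reducing divisors modulo $p$, one gets $F_p(X)\gg X/\log X$ from \cite{T1}. In \cite{T2}, Thompson conjectured from numerical evidence that $F_p(X)/(X/\log X)$ tends to a limit, and proved under the Generalized Riemann Hypothesis (GRH) that
\begin{equation}\label{thompson}
F_p(X)\ll X\sqrt{\frac{\log\log X}{\log X}}.
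\end{equation}
Her proof combines Saias's theorem on dense divisors \cite{Saias}, three lemmas of Li and Pomerance on multiplicative orders, a theorem of Friedlander, Pomerance and Shparlinski on small values of Carmichael's function, a bound of Luca and Pollack for the number of prime factors of $\varphi(n)$, and Brun's sieve. Pollack and Thompson \cite{PT} used related methods to study divisors of one prescribed degree. Weingartner \cite{W1} records the order of magnitude of $F_p(X)$ as unknown, and we know of no other proof or improvement of \eqref{thompson}.

We prove \eqref{thompson}, with room to spare, without any of these tools.

\begin{theorem}\label{main}
Fix a prime $p$ and assume GRH. For $X\ge 3$,
$$F_p(X)\ll \frac{X(\log\log X)^2}{\log X}.$$
In particular, \eqref{thompson} holds.
\end{theorem}

The proof occupies Sections 2--4. In Section 5, which is not needed for \eqref{thompson}, we feed the key lemma back into its own proof and obtain the true order of magnitude. We do not prove that Thompson's limit exists.

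\begin{theorem}\label{sharp}
Fix a prime $p$ and assume GRH. Then $F_p(X)\ll X/\log X$ for $X\ge 3$. Hence, by \cite{T1}, $F_p(X)\asymp X/\log X$.
\end{theorem}

The idea is to sort the primes $q$ by the order of $p$ modulo $q$, rather than by size. As we pass through the primes of order at most $y$, a $p$-practical number $n\ge y$ must collect a factor of size at least $y$. Under GRH, the logarithm of the factor collected by a random integer has mean about $\log y$. So the game is nearly fair and, as in the gambler's ruin problem, few players last long.

The identity expressing this (Lemma \ref{identity}) is a form of Wald's identity. For primes sorted by size it is due to Weingartner (\cite[Lemma 2]{W2}; see also \cite[Lemma 2]{W3}), who used it to evaluate the constants in asymptotic formulas that were already known. Our observation is that it survives the reordering of the primes, and that it yields the upper bound directly.

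GRH means here the Riemann Hypothesis for the Dedekind zeta functions of the Kummer fields $\Q(e^{2\pi i/k},p^{1/k})$ with $k$ prime. It enters only through the prime counting estimate \eqref{hooley}.

Our notation is as follows. The prime $p$ is fixed, and all constants may depend on it. The letter $q$ denotes a prime, and $m,n,r,y$ denote positive integers. For $q\ne p$, let $\ell(q)$ be the order of $p$ modulo $q$, and let $I(q)=(q-1)/\ell(q)$ be its index. Set $\ell(p)=I(p)=1$. We write
$$n_y=\prod_{\substack{q^e\,\|\,n\\ \ell(q)\le y}}q^e.$$
Finally, $\Lambda$ is von Mangoldt's function and $L(t)=(\log\log 16t)^2$, so that $L$ is increasing and exceeds $1$ for $t\ge1$.

\section{Preliminary lemmas}

We need only one fact about polynomials. It is an analogue of the necessary condition for $\varphi$-practicality in \cite{T1}.

\begin{lemma}\label{degree}
If $x^n-1$ has a divisor of degree $y$ in $\F_p[x]$, then $n_y\ge y$.
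\end{lemma}

\begin{proof}
Write $n=p^er$ with $p\nmid r$. Every root of $x^n-1=(x^r-1)^{p^e}$ has multiplicity $p^e$. A root of the given divisor lies in $\F_{p^j}$ for some $j\le y$, so its multiplicative order divides $\gcd(r,p^j-1)$, which divides $r_y$. The divisor therefore has at most $r_y$ distinct roots, and $y\le p^er_y=n_y$.
\end{proof}

The rest of this section concerns primes. We use the estimates of Chebyshev and Mertens,
$$\sum_{k\le t}\Lambda(k)\ll t,\qquad \sum_{q\le t}\frac{\log q}{q-1}=\log t+O(1)\qquad(t\ge1),$$
and the Brun--Titchmarsh inequality \cite{MV}: for $k<t$, at most $2t/(\varphi(k)\log(t/k))$ primes up to $t$ are congruent to $1$ modulo $k$. Also, the product of the primes with $\ell(q)\le t$ divides $p\prod_{j\le t}(p^j-1)$, so
\begin{equation}\label{trivial}
\sum_{\ell(q)\le t}\log q\ll t^2\qquad(t\ge1).
\end{equation}

Let $N_k(t)$ count the primes $q\le t$ with $k\mid I(q)$. For prime $k$, these are the primes up to $t$ that split completely in $\Q(e^{2\pi i/k},p^{1/k})$, a field of degree $k(k-1)$. Under GRH, the prime ideal theorem for this field (Hooley \cite{Hooley}) gives
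\begin{equation}\label{hooley}
N_k(t)=\frac{\operatorname{li}(t)}{k(k-1)}+O(\sqrt t\,\log t)
\quad\text{uniformly for primes }k\le t.
\end{equation}

The next estimate is not new; we believe it is first found in Pappalardi \cite{Pap}. We include a proof, which uses Hooley's division into three ranges.

\begin{lemma}[GRH]\label{index}
For large $t$, we have $\displaystyle\sum_{q\le t}\log I(q)\ll\frac{t\log\log t}{\log t}$.
\end{lemma}

\begin{proof}
The primes with $I(q)>\sqrt t\log t$ have $\ell(q)<\sqrt t/\log t$, so they contribute $O(t/\log^2t)$ by \eqref{trivial}. Since $\log I(q)=\sum_{k\mid I(q)}\Lambda(k)$, the others contribute at most
$$\sum_{k\le\sqrt t\log t}\Lambda(k)N_k(t).$$
By \eqref{hooley} and Chebyshev's estimate, the primes $k\le\sqrt t/\log^2t$ account for
$$\ll\sum_{k\le\sqrt t/\log^2t}\Lambda(k)\left(\frac{t}{k^2\log t}+\sqrt t\log t\right)\ll\frac t{\log t}.$$
For each remaining $k$, Brun--Titchmarsh gives $N_k(t)\ll t/(\varphi(k)\log t)$. The sum of $\Lambda(k)/\varphi(k)$ over the primes $k$ in $(\sqrt t/\log^2t,\sqrt t\log t]$ is $3\log\log t+O(1)$ by Mertens' estimate, and its sum over all higher prime powers converges.
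\end{proof}

It follows that sorting the primes by $\ell(q)$ barely changes Mertens' sum.

\begin{lemma}[GRH]\label{mertens}
For all $y\ge1$, we have
$\displaystyle\sum_{\ell(q)\le y}\frac{\log q}{q-1}\le\log y+O(L(y))$.
\end{lemma}

\begin{proof}
The sum is finite, so we may suppose that $y$ is large and $y>p$. The primes $q\le2y$ contribute at most $\log y+O(1)$, and the primes $q>y^2$ contribute $O(1)$ by \eqref{trivial}. Cover the remaining range by the intervals $(t,2t]$ with $t=2^jy$ and $2\le2^j<y$. A prime $q\in(t,2t]$ with $\ell(q)\le y$ has $I(q)\ge2^j$. By Lemma \ref{index}, there are $O(t\log\log t/(j\log t))$ such primes, and together they contribute $O(j^{-1}\log\log y)$. The sum of this over $j\ll\log y$ is $O(L(y))$.
\end{proof}

\section{Key lemma}

Let $c(n)$ be the largest $m$ such that $n_y\ge y$ for all $y\le m$. Then $1\le c(n)\le n$. If $m=c(n)$, we have $m\le n_m\le n_{m+1}<m+1$, and so
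\begin{equation}\label{core}
c(n)=n_{c(n)+1}.
\end{equation}
Thus $c(n)$ is a divisor of $n$, analogous to the practical component used in \cite{PT}. The key lemma says that it is seldom large. For real $Y>1$, put
$$W(Y)=\sum_{n:\ c(n)\ge Y}\frac1{n^{1+3/\log Y}}.$$
Without the condition on $c(n)$, this sum would be about $\frac13\log Y$.

\begin{lemma}[GRH]\label{key}
For large $Y$, we have $W(Y)\ll L(Y)$.
\end{lemma}

We deduce this from the following unconditional version of Weingartner's identity.

\begin{lemma}\label{identity}
Let $s>1$, and put $H_s(m)=\sum_{\ell(q)\le m+1}(\log q)/(q^s-1)$. Then
$$\sum_{n\ge1}\frac{\log c(n)}{n^s}=\sum_{n\ge1}\frac{H_s(c(n))}{n^s}<\infty.$$
\end{lemma}

\begin{proof}
The left side converges because $c(n)\le n$. The condition $\ell(q)\le c(n)+1$ says that $n_y\ge y$ for all $y<\ell(q)$. For these $y$, multiplying $n$ by a power of $q$ does not change $n_y$. Hence the condition holds for $n=q^er$ if and only if it holds for $n=r$. Using \eqref{core} and rearranging nonnegative terms, we get
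\begin{align*}
\sum_{n}\frac{\log c(n)}{n^s}
&=\sum_q\sum_{e\ge1}\log q\sum_{\substack{n:\ q^e\mid n\\ \ell(q)\le c(n)+1}}\frac1{n^s}\\
&=\sum_q\sum_{e\ge1}\frac{\log q}{q^{es}}\sum_{r:\ \ell(q)\le c(r)+1}\frac1{r^s}
=\sum_r\frac{H_s(c(r))}{r^s}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Take $s=1+3/\log Y$. The simple pole of $\zeta$ at $1$ shows that both $\zeta(s)$ and $-\zeta'(s)/\zeta(s)=\sum_q(\log q)/(q^s-1)$ are $\frac13\log Y+O(1)$. So, for large $Y$ and every $m$,
$$H_s(m)\le\tfrac12\log Y\qquad\text{and}\qquad H_s(m)\le\log m+CL(m),$$
where the second bound, with a constant $C>0$, comes from Lemma \ref{mertens}. We use the first bound when $c(n)\ge Y$ and the second when $c(n)<Y$. By Lemma \ref{identity},
\begin{equation}\label{balance}
0=\sum_n\frac{\log c(n)-H_s(c(n))}{n^s}
\ge\frac{\log Y}2\,W(Y)-C\sum_{n:\ c(n)<Y}\frac{L(c(n))}{n^s}.
\end{equation}
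The last sum is at most $L(Y)\zeta(s)\ll L(Y)\log Y$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to pass from the weighted sum $W$ to a count of integers. We do this with the identity $\log n=\sum_{d\mid n}\Lambda(d)$, as is usual when bounding mean values of multiplicative functions (cf.\ \cite[Chapter 0]{HT}). This step is unconditional.

\begin{lemma}\label{transfer}
For large $X$ and $Y=\lfloor X^{1/6}\rfloor$, we have
$$F_p(X)\ll\frac{X}{\log X}\,W(Y)+X^{5/6}.$$
\end{lemma}

\begin{proof}
By \eqref{trivial}, only $O(Y^2)$ primes have $\ell(q)\le Y$. Hence $O(X/Y)$ integers $n\le X$ have a prime factor $q>Y^3$ with $\ell(q)\le Y$. Discard these, along with all $n\le Y^5$, and let $\mathcal S$ be the set of $p$-practical $n\le X$ that remain. Then $F_p(X)=\#\mathcal S+O(X^{5/6})$.

Let $n\in\mathcal S$. By Lemma \ref{degree}, $n_y\ge y$ for all $y\le Y$. Write $n=q_1\cdots q_h$ as a product of primes with $\ell(q_1)\le\cdots\le\ell(q_h)$, so that every $n_y$ is an initial segment of this product. Let $a=q_1\cdots q_j$ be the first initial segment that is at least $Y$. Since $n_Y\ge Y$, we have $a\mid n_Y$. Thus $\ell(q_j)\le Y$, which forces $q_j\le Y^3$. Consequently $a<Y^4$ and $n/a>Y$.

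For $y\le Y$ we have $a_y=\min(a,n_y)\ge y$, so every multiple $r$ of $a$ has $c(r)\ge Y$. This applies to $r=n/d$ whenever $d\mid n/a$. Therefore
$$\log Y<\log\frac na=\sum_{d\mid n/a}\Lambda(d)\le\sum_{\substack{dr=n\\ c(r)\ge Y}}\Lambda(d).$$
Summing over $n\in\mathcal S$ and applying Chebyshev's estimate, we obtain
$$\#\mathcal S\cdot\log Y\le\sum_{\substack{r\le X\\ c(r)\ge Y}}\ \sum_{d\le X/r}\Lambda(d)
\ll X\sum_{\substack{r\le X\\ c(r)\ge Y}}\frac1r\ll X\,W(Y),$$
since $r^{3/\log Y}\ll1$ for $r\le X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may suppose that $X$ is large. Insert the bound $W(Y)\ll(\log\log X)^2$ from Lemma \ref{key} into Lemma \ref{transfer}. The result implies \eqref{thompson} because $(\log\log X)^3\ll\log X$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The factor $(\log\log X)^2$ arose when we replaced $L(c(n))$ by $L(Y)$ in \eqref{balance}. Lemma \ref{key} itself shows that $c(n)$ is usually much smaller than $Y$, which lets us remove this factor.

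\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{transfer}, it is enough to show that $W(Y)\ll1$ for large $Y$. For $s>1$, define weights of total mass $1$ by
$$w_s(m)=\frac1{\zeta(s)}\sum_{n:\ c(n)=m}\frac1{n^s}.$$
Suppose that $m$ is a value of $c$. Whether $c(n)=m$ depends only on $n_{m+1}$. So, by \eqref{core}, the integers with $c(n)=m$ are exactly the products $mr$ in which every prime $q\mid r$ has $\ell(q)>m+1$. As in \cite[Lemma 1]{W2}, this gives
$$w_s(m)=m^{-s}\prod_{\ell(q)\le m+1}(1-q^{-s}).$$
The product increases with $s$, and therefore
\begin{equation}\label{compare}
w_s(m)\le m^{s'-s}\,w_{s'}(m)\qquad(1<s\le s').
\end{equation}
If $m$ is not a value of $c$, both sides of \eqref{compare} vanish.

Now fix $Y_0\ge e^3$ such that Lemma \ref{key} and \eqref{balance} hold for all $Y\ge Y_0$. For such $Y$ and $s=1+3/\log Y$, inequality \eqref{balance} gives
$$W(Y)\ll\sum_{m<Y}L(m)w_s(m).$$
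The terms with $m<Y_0$ contribute at most $L(Y_0)$. Cover the other terms by the intervals $[Z,Z^2)$, where $Z=Y_0^{2^j}\le Y$ and $j\ge0$. On such an interval, apply \eqref{compare} with $s'=1+3/\log Z$, noting that $m^{s'-s}\le e^6$. By Lemma \ref{key},
$$\sum_{Z\le m<Z^2}L(m)w_s(m)\le e^6L(Z^2)\,\frac{W(Z)}{\zeta(s')}
\ll\frac{(\log\log Z)^4}{\log Z}\ll\frac{(j+1)^4}{2^j}.$$
The sum over $j$ converges, so $W(Y)\ll1$.
\end{proof}

\end{document}
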